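\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exact spectra for unbounded potentials]{Exact multifractal spectra for unbounded potentials on interval maps with infinitely many branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact conditional variational principle for the Birkhoff averages of countably many unbounded potentials on an interval map with infinitely many branches. No growth condition is imposed, and the averages may be infinite. The formula accounts for the entropy and the expansion carried by large digits of zero frequency. We identify the largest class of potentials for which the formula of Fan, Jordan, Liao and Rams for bounded potentials remains true. We also find the packing spectrum at finite levels, and show that it can exceed the Hausdorff spectrum even for the Gauss map.
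\end{abstract}

\maketitle

\section{Setting}

Given an expanding interval map $T$ and a potential $\phi$, write
\[
S_n\phi=\sum_{j=0}^{n-1}\phi\circ T^j,\qquad A_n\phi=\frac1nS_n\phi .
\]
Multifractal analysis asks for the dimension of the set on which the averages of one or several potentials converge to prescribed values. The subject began with the work of Besicovitch and Eggleston on digit frequencies. When $T$ has finitely many branches the answer is a conditional variational principle: one maximises entropy divided by Lyapunov exponent over the invariant measures with the prescribed integrals \cite{BS,FLW,O}.

This principle fails for infinitely many branches, as was found for digit frequencies in \cite{FLM,FLMW}. Fan, Jordan, Liao and Rams \cite{FJLR} proved two substitutes for maps with full branches. The first holds for unbounded potentials, but it is approximate: the dimension is a double limit of suprema over measures whose integrals are nearly correct. The second is exact, but requires bounded potentials.

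Jaerisch and Takahasi \cite{JT} extended the approximate formula to finitely irreducible Markov maps with neutral periodic points. Rush \cite{R} extended both formulas to the recurrent part of a mixing Markov map, again with bounded potentials in the exact statements. For a single unbounded potential with prescribed behaviour at infinity, exact results are due to Iommi and Jordan \cite{IJ} and, for parabolic maps, to Arima \cite{A}. To our knowledge no exact formula was available for general families of unbounded potentials. We give one here.

Let $\{I_a\}_{a\in\N}$ be non-degenerate closed subintervals of $[0,1]$ with disjoint interiors. Let $T_a:I_a\to[0,1]$ be $C^1$ diffeomorphisms onto their images with $|T_a'|\ge1$; these are the branches of $T$. We suppose that $T_a(I_a)$ either contains $I_b$ or misses its interior. A finite or infinite word is \emph{admissible} if $T_a(I_a)\supset I_b$ whenever $b$ follows $a$ in it. All words below are admissible unless stated otherwise. For $w=w_1\cdots w_n$, the map $T_w=T_{w_n}\circ\dots\circ T_{w_1}$ is defined on a \emph{basic interval} $C_w$, which it maps onto $T_{w_n}(I_{w_n})$. We make three assumptions.
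\begin{itemize}
\item[(T1)] There is a finite set $\Theta$ of words such that for all $a,b\in\N$ some word $a\theta b$ with $\theta\in\Theta$ is admissible.
\item[(T2)] The length $|C_w|$ tends to $0$ uniformly as $|w|\to\infty$.
\item[(T3)] The oscillation of $\log|T_{w_1}'|$ on $C_w$ is bounded independently of $w$, and tends to $0$ uniformly as $|w|\to\infty$.
\end{itemize}
We call $T$ \emph{uniformly expanding} if $|T_w'|\ge\xi>1$ for all words $w$ of some fixed length. The maps of \cite{FJLR} are uniformly expanding and have full branches. Our assumptions also allow neutral periodic points, as in \cite{JT}.

Let $(\Sigma,\sigma)$ be the shift on admissible sequences, $\Pi:\Sigma\to[0,1]$ the coding map, and $\Lambda=\Pi(\Sigma)$. Since $\Pi$ is injective away from a countable set, we work with functions and measures on $\Sigma$. A \emph{potential} is a function $\psi:\Sigma\to\R$ with $\var_1\psi<\infty$ and $\var_n\psi\to0$, where $\var_n\psi$ is the supremum of the oscillations of $\psi$ on cylinders of length $n$. This is the class considered in \cite{FJLR}. An example is $\ell(\omega)=\log|T'_{\omega_1}(\Pi\omega)|$. We put $\psi(a)=\sup_{[a]}\psi$ and $\ell_a=-\log|I_a|$.

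Write $h(\mu)$ for the entropy and $\lambda(\mu)=\int\ell\dd\mu$ for the Lyapunov exponent of an invariant probability measure. Let $\M$ consist of those with $\lambda(\mu)<\infty$, and let $\M_c\subset\M$ consist of those carried by finitely many symbols.

Fix a finite or infinite sequence of potentials $\phi=(\phi_i)$; a finite one is completed by zeros. For $\gamma\in[-\infty,\infty]^\N$ set
\[
\Lambda_\gamma=\Pi\big\{\omega\in\Sigma:\ \lim_{n\to\infty}A_n\phi_i(\omega)=\gamma_i\text{ for all }i\big\}.
\]
Let $Z$ be the set of $\gamma$ for which there are $\nu_j\in\M_c$ with $\int\phi_i\dd\nu_j\to\gamma_i$ for every $i$. For full branches, the finite points of $Z$ form the set called $Z$ in \cite{FJLR}: replace all letters larger than $N$ by $1$ and use dominated convergence. We call $\gamma\in Z$ \emph{neutral} if the $\nu_j$ can be chosen with $\lambda(\nu_j)\to0$. A uniformly expanding map has no neutral levels.

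With the convention $\sup\emptyset=0$, put
\[
s_\infty=\inf\Big\{s\ge0:\sum_a|I_a|^s<\infty\Big\},\qquad
\alpha_3(\gamma)=\sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M,\ \int\phi\dd\mu=\gamma\Big\},
\]
where the $\phi_i$ are required to be $\mu$-integrable. Writing $\dim$ for Hausdorff dimension, Theorem 1.2 of \cite{FJLR} states that for bounded potentials
\begin{equation}\label{old}
\dim\Lambda_\gamma=\max\{s_\infty,\alpha_3(\gamma)\}\qquad(\gamma\in Z).
\end{equation}

For unbounded potentials both terms must be changed. Let $Q_\gamma$ be the set of finitely supported real sequences $q$ with $q_i\ge0$ if $\gamma_i=+\infty$ and $q_i\le0$ if $\gamma_i=-\infty$. Then $\ip q\gamma=\sum_{q_i\ne0}q_i\gamma_i$ lies in $(-\infty,\infty]$. Define
\[
\D_\gamma=\Big\{(s,q)\in[0,\infty)\times Q_\gamma:\ \sum_a|I_a|^se^{\ip q{\phi(a)}}<\infty\Big\}
\]
and
\[
s_\phi(\gamma)=\inf\{s:(s,q)\in\D_\gamma\text{ for some }q\}\le s_\infty .
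\]
These objects involve only the first level of the partition. They are the same for all finite $\gamma$, and we then write $s_\phi$.

A \emph{$\gamma$-triple} is a triple $(\mu,H,L)\in\M\times[0,\infty)^2$ such that
\begin{equation}\label{triple}
H-sL+\ip q\gamma\le\int\ip q\phi\dd\mu\qquad\text{for all }(s,q)\in\D_\gamma .
\end{equation}
The integral exists in $[-\infty,\infty)$, because $\ip q\phi-s\ell$ is bounded above; thus \eqref{triple} forces both sides to be finite. One should think of $\mu$ as the distribution of the digits of a point. Very large digits of zero frequency are invisible to $\mu$, but they can supply the missing part of $\gamma$. In doing so they add $H$ to the entropy and $L$ to the Lyapunov exponent. Set
\[
\alpha_*(\gamma)=\sup\Big\{\frac{h(\mu)+H}{\lambda(\mu)+L}:\ (\mu,H,L)\text{ is a $\gamma$-triple}\Big\}.
\]
Finally, with $P$ the topological pressure, let
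\begin{align*}
\delta(\gamma)&=\inf\big\{s\ge0:\ P(\ip q\phi-s\ell)<\ip q\gamma\text{ for some }q\in Q_\gamma\big\},\\
\delta_0&=\sup\{h(\nu)/\lambda(\nu):\nu\in\M_c,\ \lambda(\nu)>0\}.
\end{align*}

Our main result is the following.

\begin{thm}\label{main}
The set $\Lambda_\gamma$ is non-empty if and only if $\gamma\in Z$. Moreover, $\gamma\in Z$ is neutral if and only if some $\gamma$-triple has $\lambda(\mu)+L=0$.

If $\gamma\in Z$ is not neutral, in particular for every $\gamma\in Z$ when $T$ is uniformly expanding, then
\[
\dim\Lambda_\gamma=\max\{s_\phi(\gamma),\ \alpha_*(\gamma)\}=\delta(\gamma).
\]
The supremum $\alpha_*(\gamma)$ is attained whenever it exceeds $s_\phi(\gamma)$.

If $\gamma$ is neutral, then $\delta_0\le\dim\Lambda_\gamma\le\dim\Lambda$.
\end{thm}

The saturation hypothesis of \cite{JT} says that $\delta_0=\dim\Lambda$. Under it, Theorem \ref{main} determines the dimension at every level. Next we describe when the corrections $H$ and $L$ can be dropped.

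\begin{thm}\label{sharp}
In {\rm(a)--(c)} let $\gamma\in Z$ be non-neutral.
\begin{itemize}
\item[(a)] If $\phi_i(a)=o(\ell_a)$ as $a\to\infty$ for every $i$, then \eqref{old} holds.
\item[(b)] If there are $d<\infty$ potentials and $\gamma$ is in the relative interior of $Z\cap\R^d$, then $\dim\Lambda_\gamma=\alpha_3(\gamma)$.
\item[(c)] If there is one potential and $\gamma$ is finite, then $\dim\Lambda_\gamma=\max\{s_\phi,\alpha_3(\gamma)\}$.
\item[(d)] Let $T$ be uniformly expanding with $\dim\Lambda>s_\infty$. Let $\phi_1$ be any potential with $\phi_1(a)\ne o(\ell_a)$, and let $\phi_2,\phi_3,\dots$ be the indicator functions of the cylinders. Then \eqref{old} fails at some finite $\gamma\in Z$.
\end{itemize}
\end{thm}

So, for maps as in (d), the condition in (a) describes the largest class of potentials that contains the bounded ones and for which \eqref{old} always holds. Part (c) is already false for two potentials (Section \ref{geom}).

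The packing dimension $\dim_P$ also depends on the position of the intervals $I_a$. Let $x_a$ be the midpoint of $I_a$. Let $N_k(r)$ be the largest cardinality of an $r$-separated subset of
\[
\Big\{x_a:\ |\phi_i(a)|\le\tfrac1k\log\tfrac1r\ \text{ for all }i\le k\Big\},
\]
and define the decreasing limit
\[
b_\phi=\lim_{k\to\infty}\limsup_{r\to0}\frac{\log^+N_k(r)}{\log(1/r)}.
\]

\begin{thm}\label{pack}
If $\gamma\in Z$ is finite and not neutral, then
\[
\dim_P\Lambda_\gamma=\max\{\dim\Lambda_\gamma,\ b_\phi\}.
\]
\end{thm}

For bounded potentials $b_\phi$ is the upper box dimension of $\{x_a\}$. For $\phi=0$ one recovers the formula of Mauldin and Urba\'nski \cite{MU96} for the packing dimension of a limit set.

Several ingredients have precedents. For one potential, $s_\phi$ corresponds to the exponent $\delta^*$ of \cite{IJ}. Pressure equations related to $\delta(\gamma)$ appear in \cite{BS,FLWW,IJ}. A ratio with correction terms in both numerator and denominator appears in \cite{R}; there the corrections come from escape of mass, whereas here no mass is lost. We do not treat Markov maps without (T1), and we have no formula for the packing dimension at infinite or neutral levels.

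Section 2 collects facts on distortion and pressure. Section 3 contains the construction of large subsets of $\Lambda_\gamma$ and a compactness lemma. The three theorems are proved in Sections 4, 5 and 6, and Section 7 applies them to continued fractions.

We use the following further notation.
\begin{itemize}
\item $\omega|n$ : the first $n$ letters of $\omega$; $[w]$ : the cylinder of $w$.
\item $m_w=\min_{C_w}|T_w'|^{-1}$.
\item $U_k$ : the set of real sequences $y$ such that, for each $i\le k$, $|y_i-\gamma_i|<1/k$ if $\gamma_i$ is finite and $\pm y_i>k$ if $\gamma_i=\pm\infty$.
\item $\M_k(\gamma)=\{\nu\in\M_c:\int\phi\dd\nu\in U_k\}$.
\item $\alpha_1(\gamma)=\lim_{k\to\infty}\sup\{h(\nu)/\lambda(\nu):\nu\in\M_k(\gamma),\ \lambda(\nu)>0\}$.
\item $E_n(\mu)=-\sum_{|w|=n}\mu[w]\log\mu[w]$.
\end{itemize}

\section{Topological pressure and distortion}

By (T1), each image $T_a(I_a)$ contains one of finitely many fixed intervals $I_b$, so its length is at least some $c_0>0$. The mean value theorem and (T3) then give numbers $\rho_n=o(n)$ such that
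\begin{equation}\label{dist}
|C_w|\ge c_0m_w,\qquad e^{-\rho_n}\le|C_w|\,|T_w'(x)|\le e^{\rho_n}\qquad(|w|=n,\ x\in C_w).
\end{equation}
In particular $\ell(\omega)-\ell_{\omega_1}$ is bounded. Since $\sum_a|I_a|\le1$, we have $\ell_a\to\infty$. For the same reason $E_1(\mu)\le\sum_a\mu[a]\ell_a<\infty$ for $\mu\in\M$, and so
\[
h(\mu)=\lim_n\frac{E_n(\mu)}n=\inf_n\frac{E_n(\mu)}n<\infty .
\]

A \emph{loop} is a word $w$ that starts with $1$ and for which $w1$ is admissible. Loops can be concatenated freely. For every word $w$ choose $\theta,\theta'\in\Theta$ such that $\widehat w=1\theta w\theta'$ is a loop. We say that two words have the same \emph{type} if the same pair $(\theta,\theta')$ was chosen. There are at most $(\#\Theta)^2$ types. For any potential $\psi$,
\begin{equation}\label{close}
|S_{|\widehat w|}\psi(\omega)-S_n\psi(\tau)|\le C(\psi)+\sum_{j=1}^n\var_j\psi=o(n)
\end{equation}
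whenever $|w|=n$, $\omega\in[\widehat w]$ and $\tau\in[w]$.

The pressure of a potential is
\[
P(\psi)=\limsup_{n\to\infty}\frac1n\log\mathcal Z_n(\psi),\qquad
\mathcal Z_n(\psi)=\sum_{|w|=n}\exp\Big(\sup_{[w]}S_n\psi\Big).
\]
The next lemma is standard \cite[Section 2.1]{MU}; we recall the argument.

\begin{lem}\label{vp}
Let $\psi$ be a potential.
\begin{itemize}
\item[(i)] $h(\mu)+\int\psi\dd\mu\le P(\psi)$ whenever $\mu\in\M$ and $\psi\in L^1(\mu)$.
\item[(ii)] $P(\psi)=\sup\{h(\nu)+\int\psi\dd\nu:\nu\in\M_c\}$.
\item[(iii)] $P(\psi)<\infty$ if and only if $\sum_ae^{\psi(a)}<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Jensen's inequality gives $E_n(\mu)+n\int\psi\dd\mu\le\log\mathcal Z_n(\psi)$, and (i) follows.

Let $p\le P(\psi)$ be the supremum in (ii), and suppose $p<\infty$. Take a finite set $F$ of words of length $n$ and of one type, so that their loops have a common length $n'=n+O(1)$. Concatenate these loops independently, with weights proportional to $\exp\sup_{[w]}S_n\psi$, and average the resulting measure over $n'$ shifts. By \eqref{close} we obtain $\nu\in\M_c$ with
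\[
n'\Big(h(\nu)+\int\psi\dd\nu\Big)\ge\log\sum_{w\in F}\exp\Big(\sup_{[w]}S_n\psi\Big)-o(n),
\]
where the error is independent of $F$. Hence $\mathcal Z_n(\psi)$ is finite for every $n$, and $\log\mathcal Z_n(\psi)\le np+o(n)$. This proves (ii) and one half of (iii). The other half follows from $\mathcal Z_n\le\mathcal Z_1^n$.
\end{proof}

By \eqref{dist} we have $P(-\ell)\le0$, so $h\le\lambda$ on $\M$. Part (iii) says that $\D_\gamma$ consists of the pairs $(s,q)\in[0,\infty)\times Q_\gamma$ with $P(\ip q\phi-s\ell)<\infty$.

Entropy is not upper semicontinuous on $\M$, but free energy is. Much more general results of this kind are known \cite{V}. The case we need follows from the semicontinuity of relative entropy.

\begin{lem}\label{usc}
Let $\psi$ be a potential with $\sum_ae^{\psi(a)}<\infty$. If $\nu_j\in\M_c$ converge weakly to $\mu\in\M$, then
\[
\limsup_{j\to\infty}\Big(h(\nu_j)+\int\psi\dd\nu_j\Big)\le h(\mu)+\int\psi\dd\mu .
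\]
\end{lem}

\begin{proof}
Let $(p_a)$ be the probability vector proportional to $(e^{\psi(a)})$. The difference between $\psi(\omega)$ and $\log p_{\omega_1}$ is bounded and continuous, so we may assume $\psi(\omega)=\log p_{\omega_1}$. For every $w\in\N^n$, admissible or not, put $p_w=p_{w_1}\cdots p_{w_n}$. For $\nu\in\M$ we have
\[
-E_n(\nu)-n\int\psi\dd\nu=\sum_{w\in\N^n}\Big(\nu[w]\log\frac{\nu[w]}{p_w}-\nu[w]+p_w\Big),
\]
where both sides may be $+\infty$. Each summand is non-negative and continuous in $\nu[w]$. By Fatou's lemma and $h(\nu_j)\le E_n(\nu_j)/n$, the upper limit in the statement is at most $E_n(\mu)/n+\int\psi\dd\mu$. Let $n\to\infty$.
\end{proof}

\section{Tools}

\subsection{Concatenation of loops}

The construction below is a version of the $w$-measures of \cite{GR,FJLR}. We give the details because we need infinite levels and, in Section 6, inserted digits. A loop $w$ is \emph{$k$-good} if $A_{|w|}\phi\in U_k$ on $[w]$.

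\begin{lem}\label{loops}
Let $\nu\in\M_k(\gamma)$ and $s\ge0$, and suppose that $s=0$ or $h(\nu)>s\lambda(\nu)$. Then there is a finite set $W$ of $k$-good loops, all of the same length, with $\sum_{w\in W}m_w^s\ge1$.
\end{lem}

\begin{proof}
Choose $N$ so that $\nu$ and the words of $\Theta$ use only the letters $1,\dots,N$. These letters define an irreducible subshift of finite type. Mix $\nu$ with a small multiple of an invariant measure of full support on this subshift. Then pass to the Markov measures with the same marginals on words of length $m$. They are ergodic, their entropy is no smaller, and they converge weakly to the mixture as $m\to\infty$. We may therefore assume that $\nu$ is ergodic.

Fix a small $\varepsilon>0$ and a large $n$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, there are at least $e^{n(h(\nu)-\varepsilon)}$ words of length $n$, in the letters $1,\dots,N$, whose cylinders contain a point where the averages of $\ell,\phi_1,\dots,\phi_k$ are within $\varepsilon$ of their integrals. Let $W$ consist of the loops $\widehat w$ of those words that have the most frequent type. By \eqref{close} these loops are $k$-good. This suffices if $s=0$. Otherwise \eqref{dist} and \eqref{close} give
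\[
\sum_{w\in W}m_w^s\ge(\#\Theta)^{-2}\exp\big(n(h(\nu)-\varepsilon)-sn(\lambda(\nu)+\varepsilon)-o(n)\big)\ge1.\qedhere
\]
\end{proof}

For a word $v$ write
\[
\|v\|_j=\sum_{m=1}^{|v|}\Big(1+\max_{i\le j}\sup_{[v_m]}|\phi_i|\Big).
\]

\begin{lem}\label{concat}
For each $j$ let $W_j$ be a finite set of $j$-good loops, let $u_j$ be a non-empty concatenation of words from $W_j$, and let $v_j$ be a loop or the empty word. If
\begin{equation}\label{growth}
\|u_1v_1\cdots u_{j-1}v_{j-1}\|_j+\|v_j\|_j+\max_{w\in W_{j+1}}\|w\|_j=o(|u_j|),
\end{equation}
then $\Pi(u_1v_1u_2v_2\cdots)\in\Lambda_\gamma$.
\end{lem}

\begin{proof}
Let $\omega$ be this sequence and fix $i$. Given a large $n$, let $u_j$ be the last of the words $u_1,u_2,\dots$ to be completed by time $n$. Consider the loops of $u_j$ together with the completed loops of $u_{j+1}$. The average $y_n$ of $\phi_i$ over these lies in the $i$th coordinate interval of $U_j$, so $y_n\to\gamma_i$. Every other position of $\omega|n$ precedes $u_j$, lies in $v_j$, or lies in one unfinished loop from $W_{j+1}$. By \eqref{growth}, the number of these positions and their contribution to $S_n\phi_i$ are $o(n)$. Thus $A_n\phi_i(\omega)=(1-o(1))y_n+o(1)\to\gamma_i$.
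\end{proof}

\begin{prop}\label{lower}
If $\gamma\in Z$, then $\Lambda_\gamma\ne\emptyset$ and $\dim\Lambda_\gamma\ge\alpha_1(\gamma)$.
\end{prop}

\begin{proof}
Let $s=0$ or $0<s<\alpha_1(\gamma)$. For each $j$, Lemma \ref{loops} provides a set $W_j$ of $j$-good loops of equal length with $\sum_{W_j}m_w^s\ge1$. Consider the sequences made of $n_1$ loops from $W_1$, then $n_2$ loops from $W_2$, and so on. If $u$ is an initial concatenation of loops in such a sequence, let $m(u)$ be the product of the numbers $m_w$ over these loops. By the chain rule and \eqref{dist}, $|C_u|\ge c_0m(u)$. So $m(u)\to0$ uniformly as $|u|\to\infty$, by (T2).

Let $\kappa_j=\min_{w\in W_j}m_w$. Choose the $n_j$ inductively, so large that \eqref{growth} holds with empty $v_j$, and that $m(u)\le\kappa_{j+1}^{\,j}$ whenever $u$ has at least $n_1+\dots+n_j$ loops. All our sequences then project into $\Lambda_\gamma$.

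Choose the loops independently, giving $w\in W_j$ a probability proportional to $m_w^s$. The cylinder $[u]$ then has mass at most $m(u)^s$. Fix $\varepsilon>0$, and for small $r$ consider the minimal initial concatenations $u$ with $m(u)\le r$. Suppose the last loop of $u$ is in $W_{j+1}$, and let $u^-$ be $u$ without that loop. Then $r<m(u^-)\le\kappa_{j+1}^{\,j}$, and hence
\[
m(u)\ge m(u^-)\kappa_{j+1}>r^{1+1/j}.
\]
If $r$ is small enough, then $j\ge1/\varepsilon$ for all these $u$. The intervals $C_u$ therefore have disjoint interiors and lengths at least $c_0r^{1+\varepsilon}$. An interval of length $r$ meets at most $2+r^{-\varepsilon}/c_0$ of them, so its projected mass is $O(r^{s-\varepsilon})$. The mass distribution principle gives $\dim\Lambda_\gamma\ge s-\varepsilon$.
\end{proof}

\subsection{Limits of invariant measures}

The next lemma shows how $\gamma$-triples arise.

\begin{lem}\label{limit}
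Let $\nu_j\in\M_j(\gamma)$ have bounded Lyapunov exponents. Then there is a $\gamma$-triple $(\mu,H,L)$ such that, along a subsequence,
\[
\lim\lambda(\nu_j)=\lambda(\mu)+L,\qquad\lim h(\nu_j)\le h(\mu)+H .
\]
\end{lem}

\begin{proof}
Since $\ell\ge0$ and $\ell_a\to\infty$, we have $\sup_j\nu_j\{\omega_1>N\}\to0$ as $N\to\infty$. By invariance the same holds for every coordinate, so $(\nu_j)$ is tight. Pass to a subsequence along which $\nu_j\to\mu$ weakly, $\lambda(\nu_j)\to\bar\lambda$ and $h(\nu_j)\to\bar h\le\bar\lambda$. The measure $\mu$ is an invariant probability, and $\lambda(\mu)\le\bar\lambda$ because $\ell$ is continuous and non-negative. Put
\[
L=\bar\lambda-\lambda(\mu),\qquad H=\max\{\bar h-h(\mu),0\}.
\]

Let $(s,q)\in\D_\gamma$ and $\psi=\ip q\phi-s\ell$. Then $\int\psi\dd\nu_j\to\ip q\gamma-s\bar\lambda$. Lemma \ref{usc} gives
\[
\bar h-h(\mu)+\ip q\gamma-s\bar\lambda\le\int\psi\dd\mu .
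\]
As $\psi$ is continuous and bounded above, we also have $\ip q\gamma-s\bar\lambda\le\int\psi\dd\mu$. Together these give
\[
H+\ip q\gamma-s\bar\lambda\le\int\ip q\phi\dd\mu-s\lambda(\mu),
\]
which is \eqref{triple}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose $A_n\phi_i(\omega)\to\gamma_i$ for all $i$. By \eqref{close}, the periodic measures of the loops $\widehat{\omega|n}$ show that $\gamma\in Z$. With Proposition \ref{lower}, this proves the first assertion.

For non-neutral $\gamma\in Z$ we establish two chains of inequalities:
\begin{equation}\label{chains}
\alpha_1(\gamma)\le\dim\Lambda_\gamma\le\delta(\gamma)\le\alpha_1(\gamma),\qquad
\alpha_1(\gamma)\le\max\{s_\phi(\gamma),\alpha_*(\gamma)\}\le\delta(\gamma).
\end{equation}
For finite $\gamma$, the equality $\dim\Lambda_\gamma=\alpha_1(\gamma)$ contained in the first chain is the approximate formula of \cite{FJLR,JT}. The first inequality is Proposition \ref{lower}. The other four are proved in turn.

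\begin{prop}\label{cover}
Let $s>\delta(\gamma)$. There are $\eta>0$ and sets $G_n$ of words of length $n$ such that, for all large $n$,
\[
\sum_{w\in G_n}|C_w|^s\le e^{-\eta n},
\]
and such that every $\omega$ with averages tending to $\gamma$ has $\omega|n\in G_n$ for all large $n$. In particular $\dim\Lambda_\gamma\le\delta(\gamma)$.
\end{prop}

\begin{proof}
As $\ell\ge0$, the pressure is non-increasing in $s$. So there are $q\in Q_\gamma$ and $c\in\R$ with $P(\ip q\phi-s\ell)<c<\ip q\gamma$. Let $G_n$ be the set of words of length $n$ whose cylinder contains a point with $S_n\ip q\phi\ge cn$. The second property is then clear. By \eqref{dist},
\[
\sum_{w\in G_n}|C_w|^s\le e^{s\rho_n-cn}\,\mathcal Z_n(\ip q\phi-s\ell),
\]
which decays exponentially. For every $N$, the intervals $C_w$ with $w\in\bigcup_{n\ge N}G_n$ cover $\Lambda_\gamma$. Hence $\Lambda_\gamma$ has zero $s$-dimensional Hausdorff measure.
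\end{proof}

\begin{prop}\label{dual}
If $\gamma\in Z$ is not neutral, then $\delta(\gamma)\le\alpha_1(\gamma)$.
\end{prop}

\begin{proof}
Let $s>\alpha_1(\gamma)$. For large $k$, the exponent $\lambda$ is bounded away from $0$ on $\M_k(\gamma)$, and $h/\lambda$ is bounded there by a number smaller than $s$. So there are $k$ and $\eta>0$ with $h-s\lambda\le-\eta$ on $\M_k(\gamma)$. Regard $U_k$ as an open box in $\R^k$. Since entropy is affine, the set
\[
K=\Big\{\Big(\int\phi_1\dd\nu,\dots,\int\phi_k\dd\nu,\ t\Big):\ \nu\in\M_c,\ t\le h(\nu)-s\lambda(\nu)\Big\}
\]
is convex. It is disjoint from the open convex set $V=U_k\times(-\eta,\infty)$. Hence there is $(q,\beta)\in\R^k\times\R$, not zero, with
\[
\ip qy+\beta t\le\ip q{y'}+\beta t'\qquad\text{for all }(y,t)\in K,\ (y',t')\in V .
\]
Letting $t'\to\infty$ shows that $\beta\ge0$. If $\beta=0$, then, since $\M_k(\gamma)\ne\emptyset$, the non-zero functional $\ip q\cdot$ would attain its infimum on the open set $U_k$. This is impossible, so we may take $\beta=1$. By Lemma \ref{vp}(ii),
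\[
-\infty<P(\ip q\phi-s\ell)\le\inf_{y\in U_k}\ip qy-\eta .
\]
The infimum is therefore finite, which forces $q\in Q_\gamma$. It is at most $\ip q\gamma$, so $\delta(\gamma)\le s$.
\end{proof}

\begin{prop}\label{attain}
If $\gamma\in Z$ is not neutral and $\alpha_1(\gamma)>s_\phi(\gamma)$, then some $\gamma$-triple has $\lambda(\mu)+L>0$ and
\[
\frac{h(\mu)+H}{\lambda(\mu)+L}\ge\alpha_1(\gamma).
\]
\end{prop}

\begin{proof}
Choose $\nu_j\in\M_j(\gamma)$ with $h(\nu_j)/\lambda(\nu_j)\to\alpha_1(\gamma)$, and $(s,q)\in\D_\gamma$ with $s<\alpha_1(\gamma)$. By Lemma \ref{vp},
\[
\lambda(\nu_j)\Big(\frac{h(\nu_j)}{\lambda(\nu_j)}-s\Big)\le P(\ip q\phi-s\ell)-\int\ip q\phi\dd\nu_j .
\]
The pressure is finite and the integrals tend to $\ip q\gamma>-\infty$. Hence $\lambda(\nu_j)$ is bounded. It is also bounded away from $0$, as $\gamma$ is not neutral. Now apply Lemma \ref{limit}.
\end{proof}

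\begin{prop}\label{weak}
If $\gamma\in Z$ is not neutral, then every $\gamma$-triple has $\lambda(\mu)+L>0$, and $\max\{s_\phi(\gamma),\alpha_*(\gamma)\}\le\delta(\gamma)$.
\end{prop}

\begin{proof}
Let $s\ge0$ and $q\in Q_\gamma$ satisfy $P(\ip q\phi-s\ell)<\ip q\gamma$; such pairs exist by Proposition \ref{dual}. The pressure is then finite, so $(s,q)\in\D_\gamma$ and $s_\phi(\gamma)\le s$. Let $(\mu,H,L)$ be a $\gamma$-triple. By \eqref{triple}, $\ip q\phi$ is $\mu$-integrable and $\ip q\gamma$ is finite. Lemma \ref{vp}(i) gives
\[
h(\mu)-s\lambda(\mu)+\int\ip q\phi\dd\mu<\ip q\gamma .
\]
Adding \eqref{triple}, we get $h(\mu)+H<s(\lambda(\mu)+L)$. Both claims follow.
\end{proof}

This proves \eqref{chains}, and Proposition \ref{attain} gives the attainment of $\alpha_*(\gamma)$. If $\gamma$ is neutral, Lemma \ref{limit} produces a $\gamma$-triple with $\lambda(\mu)+L=0$. If it is not, Proposition \ref{weak} excludes such a triple.

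It remains to bound the dimension at a neutral level, which we do by a mixing argument (compare \cite{JT}). Take $\nu_j\in\M_j(\gamma)$ with $\lambda(\nu_j)\to0$, and any $\nu\in\M_c$ with $\lambda(\nu)>0$. Choose $t_j>0$ with $t_j\to0$ and $\lambda(\nu_j)/t_j\to0$. The integrals of $\phi$ with respect to $(1-t_j)\nu_j+t_j\nu$ tend to $\gamma$. The ratios $h/\lambda$ of these measures tend to $h(\nu)/\lambda(\nu)$. So $\alpha_1(\gamma)=\delta_0$, and Proposition \ref{lower} completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}

We begin with two observations about a finite non-neutral $\gamma\in Z$. If $\mu\in\M$ and $\int\phi\dd\mu=\gamma$, then $(\mu,0,0)$ is a $\gamma$-triple. Hence $\lambda(\mu)>0$, and
\begin{equation}\label{easy}
\max\{s_\phi,\alpha_3(\gamma)\}\le\dim\Lambda_\gamma .
\end{equation}
If a $\gamma$-triple has $\int\phi\dd\mu=\gamma$, then \eqref{triple} gives $H\le s_\phi L$, so its ratio is at most $\max\{s_\phi,h(\mu)/\lambda(\mu)\}$. Thus equality holds in \eqref{easy} as soon as every $\gamma$-triple satisfies $\int\phi\dd\mu=\gamma$.

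\begin{proof}[Proof of (a)]
For every $q$ we have $\ip q{\phi(a)}=o(\ell_a)$. Therefore
\[
(s_\infty,\infty)\times Q_\gamma\subset\D_\gamma\subset[s_\infty,\infty)\times Q_\gamma ,
\]
and $s_\phi(\gamma)=s_\infty$. If some $\gamma_i$ is infinite, then $\ip q\gamma=\infty$ for some $q\in Q_\gamma$, so there are no $\gamma$-triples and the dimension is $s_\infty$. Suppose $\gamma$ is finite. Each $\phi_i$ is integrable for every $\mu\in\M$. For fixed $s>s_\infty$, inequality \eqref{triple} holds for all $q$, and this forces $\int\phi\dd\mu=\gamma$.
\end{proof}

\begin{proof}[Proof of (b)]
The set $Z\cap\R^d$ is the closure of the convex set $\{\int\phi\dd\nu:\nu\in\M_c\}$. So there is a convex hull $\mathcal P$ of finitely many measures in $\M_c$ whose integrals cover a relative neighbourhood of $\gamma$. Choose $\nu_j\in\M_j(\gamma)$ with $h(\nu_j)/\lambda(\nu_j)\to\alpha_1(\gamma)$. Choose $t_j>0$ with $t_j\to0$ and $|\int\phi\dd\nu_j-\gamma|/t_j\to0$. For large $j$ there is $\pi_j\in\mathcal P$ such that $\nu_j'=(1-t_j)\nu_j+t_j\pi_j$ has $\int\phi\dd\nu_j'=\gamma$.

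Both $h$ and $\lambda$ are bounded on $\mathcal P$, and $\lambda(\nu_j)$ is bounded away from $0$. Hence $h(\nu_j')/\lambda(\nu_j')\to\alpha_1(\gamma)=\dim\Lambda_\gamma$. Together with \eqref{easy}, this proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
By (b) and \eqref{easy}, only the endpoints of the interval $Z\cap\R$ remain. Changing the sign of $\phi$ if necessary, assume $\gamma=\inf_{\nu\in\M_c}\int\phi\dd\nu$. The periodic measures of the loops $\widehat a$, $a\in\N$, show that $\phi$ is bounded below. So $(1,q)\in\D_\gamma$ for every $q\le0$.

Let $(\mu,H,L)$ be a $\gamma$-triple. Letting $q\to-\infty$ in \eqref{triple}, we find that $\phi\in L^1(\mu)$ and $\int\phi\dd\mu\le\gamma$. On the other hand, for $q\le0$ Lemma \ref{vp} and $h\le\lambda$ give
\[
h(\mu)-\lambda(\mu)+q\int\phi\dd\mu\le P(q\phi-\ell)\le q\gamma .
\]
Letting $q\to-\infty$ again, we get $\int\phi\dd\mu\ge\gamma$. So equality holds in \eqref{easy}.
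\end{proof}

\begin{proof}[Proof of (d)]
Applying \eqref{chains} to the zero potential gives $\dim\Lambda=\delta_0$. So there is $\nu\in\M_c$ with $h(\nu)/\lambda(\nu)>s_\infty$. After a change of sign, we may assume that $\phi_1(a_j)\ge c\,\ell_{a_j}$ for some $c>0$ and some $a_j\to\infty$. Let $\pi_j$ be the periodic measure of $\widehat{a_j}$. Its period is bounded, so
\[
\int\phi_1\dd\pi_j\to\infty,\qquad\limsup_j\frac{\lambda(\pi_j)}{\int\phi_1\dd\pi_j}\le\frac1c .
\]
Fix $y>0$, and put $t_j=y/\int\phi_1\dd\pi_j$ and $\nu_j=(1-t_j)\nu+t_j\pi_j$. Then $\int\phi\dd\nu_j\to\gamma$, where
\[
\gamma_1=\int\phi_1\dd\nu+y,\qquad\gamma_i=\int\phi_i\dd\nu\quad(i\ge2).
\]
Also $h(\nu_j)\to h(\nu)$ and $\limsup\lambda(\nu_j)\le\lambda(\nu)+y/c$. For small $y$, Proposition \ref{lower} gives
\[
\dim\Lambda_\gamma\ge\frac{h(\nu)}{\lambda(\nu)+y/c}>s_\infty .
\]
The only measure with integrals $\gamma_i$ for all $i\ge2$ is $\nu$, and $\int\phi_1\dd\nu\ne\gamma_1$. Thus $\alpha_3(\gamma)=0$ and \eqref{old} fails.
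\end{proof}

\section{Proof of Theorem \ref{pack}}

We use two standard facts \cite[Chapter 2]{F}. A countable union of sets of upper box dimension at most $s$ has packing dimension at most $s$. A compact set has packing dimension at least $s$ if it carries a probability measure whose upper local dimension is at least $s$ at each of its points. Since $\dim_P\ge\dim$, the theorem follows from the next two propositions.

\begin{prop}
If $\gamma\in Z$ is finite and not neutral, then $\dim_P\Lambda_\gamma\le\max\{\dim\Lambda_\gamma,b_\phi\}$.
\end{prop}

\begin{proof}
Let $\max\{\dim\Lambda_\gamma,b_\phi\}<s<2$. Since $\dim\Lambda_\gamma=\delta(\gamma)$, we may take $\eta$ and $G_n$ from Proposition \ref{cover}. Choose $k$ and $K$ with $N_k(r)\le Kr^{-s}$ for all $r\in(0,1)$.

If $A_n\phi_i(\omega)$ has a finite limit, then $\phi_i(\omega_{n+1})=o(n)$. Hence $\Lambda_\gamma$ is covered by countably many sets $\Pi(F)$ of the following kind. The set $F$ consists of the $\omega$ that begin with a given word $u$ of length $N$ and satisfy
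\[
\omega|n\in G_n,\qquad\max_{i\le k}|\phi_i(\omega_{n+1})|\le\frac{\eta n}{4k}\qquad\text{for all }n\ge N .
\]
We may take $N$ so large that, for $n\ge N$, we have $\rho_n\le\eta n/4$ and the estimate of Proposition \ref{cover} holds.

Let $r<|C_u|$. To $\omega\in F$ associate the longest prefix $w=\omega|n$ with $|C_w|>r$, and the next letter $a=\omega_{n+1}$. Then $n\ge N$, $w\in G_n$ and $|C_{wa}|\le r$. So $\Pi\omega$ is within $r$ of $T_w^{-1}(x_a)$. Put
\[
r_w=\frac{r\,e^{-\eta n/4}}{|C_w|}<e^{-\eta n/4}.
\]
Then $|\phi_i(a)|\le\frac1k\log\frac1{r_w}$ for all $i\le k$. For fixed $w$, the points $x_a$ that occur can therefore be covered by $N_k(r_w)$ intervals of length $2r_w$. By \eqref{dist}, the Lipschitz constant of $T_w^{-1}$ is at most $e^{\rho_n}|C_w|\le r/r_w$. So the points $\Pi\omega$ associated with $w$ are covered by $Kr_w^{-s}$ intervals of length $4r$. The total number of intervals is at most
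\[
Kr^{-s}\sum_{n\ge N}e^{s\eta n/4}\sum_{w\in G_n}|C_w|^s\le Kr^{-s}\sum_{n\ge N}e^{-\eta n/2}.
\]
Hence $\Pi(F)$ has upper box dimension at most $s$.
\end{proof}

\begin{prop}
If $\gamma\in Z$, then $\dim_P\Lambda_\gamma\ge b_\phi$.
\end{prop}

\begin{proof}
Let $0<s<b_\phi$. We insert isolated large digits into one point of $\Lambda_\gamma$; compare \cite{JR}. By Lemma \ref{loops} we can fix a $j$-good loop $w_j$ for each $j$. Let $\lambda_j\ge1$ be an upper bound for $\log|T_a'|$ over the letters $a$ of $w_j$, and fix an integer $k_j\ge j^2\lambda_j$.

There are arbitrarily large $R_j$ with $N_{k_j}(e^{-R_j})\ge e^{sR_j}$. Order a corresponding separated set from left to right and keep every third point. Between two intervals $I_a$ that we keep lie two discarded midpoints, so these intervals are at distance at least $e^{-R_j}$. Now keep only the letters of the most frequent type $(\theta_j,\theta_j')$. We obtain a finite set $B_j$ of letters, with $e^{-R_j}$-separated intervals, such that
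\[
\#B_j\ge\frac{e^{sR_j}}{3(\#\Theta)^2},\qquad\max_{i\le j}|\phi_i(a)|\le\frac{R_j}{j^2\lambda_j}\quad(a\in B_j).
\]
Let $u_j$ consist of $\lfloor R_j/(j\lambda_j|w_j|)\rfloor$ copies of $w_j$. Consider all sequences
\[
u_1v_1u_2v_2\cdots,\qquad v_j=1\theta_ja_j\theta_j',\quad a_j\in B_j .
\]

We choose the $R_j$ inductively. At stage $j$ there are finitely many possibilities for $u_1v_1\cdots u_{j-1}v_{j-1}$, for $\theta_j$ and for $\theta_j'$, and they do not depend on $R_j$. So by taking $R_j$ large we can ensure the following.
\begin{enumerate}
\item $R_j/(2j\lambda_j)\le|u_j|\le R_j/(j\lambda_j)$.
\item The left side of \eqref{growth}, with $W_j=\{w_j\}$, is at most $3|u_j|/j$. Indeed, by (1) the only term that grows with $R_j$ is at most $R_j/(j^2\lambda_j)\le2|u_j|/j$.
\item Every prefix $p=u_1v_1\cdots u_j1\theta_j$ satisfies $\log|T_p'|\le2R_j/j$ on $C_p$. Indeed, $u_j$ contributes at most $R_j/j$.
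\item The numbers $r_j=e^{-(1+2/j)R_j}$ decrease to $0$.
\end{enumerate}
By (2) and Lemma \ref{concat}, these sequences project onto a compact subset $X$ of $\Lambda_\gamma$. By (3), the intervals $C_{pa}$ with $a\in B_j$ are at distance at least $r_j$ from one another. By (4), two sequences that differ in one of $a_1,\dots,a_j$ then project to points at distance at least $r_j$.

Choose the $a_j$ independently and uniformly. A ball of radius $r_j/2$ centred in $X$ has projected mass at most $1/\#B_j$. So the upper local dimension at each point of $X$ is at least
\[
\limsup_{j\to\infty}\frac{\log\#B_j}{\log(2/r_j)}\ge s.\qedhere
\]
\end{proof}

\section{Examples}

In the first three examples $T$ is the Gauss map and $a_1,a_2,\dots$ are the partial quotients. Here $\ell_a=2\log a+O(1)$, $s_\infty=1/2$, and no level is neutral. Throughout, $\gamma\in Z$ is finite.

\subsection{Geometric means together with frequencies}\label{geom}

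Let $\phi_1=\log a_1$, and let $\phi_i(a)=o(\log a)$ for $i\ge2$; for instance, these may give the digit frequencies. For $s\ge0$, the pair $(s,q)$ is in $\D_\gamma$ if $q_1<2s-1$, and is not if $q_1>2s-1$. Thus $s_\phi=0$.

For $\mu\in\M$ put $y(\mu)=\gamma_1-\int\log a_1\dd\mu$. Condition \eqref{triple} says that $\int\phi_i\dd\mu=\gamma_i$ for $i\ge2$, and that
\[
H-sL+q_1y(\mu)\le0\qquad\text{whenever }s\ge0,\ q_1\le2s-1 .
\]
The latter is equivalent to $y(\mu)\ge0$, $H\le y(\mu)$ and $L\ge2y(\mu)$. Therefore
\[
\dim\Lambda_\gamma=\sup\Big\{\frac{h(\mu)+y(\mu)}{\lambda(\mu)+2y(\mu)}:\ \mu\in\M,\ y(\mu)\ge0,\ \int\phi_i\dd\mu=\gamma_i\ (i\ge2)\Big\}.
\]

In particular, let $\phi_2$ be the indicator function of $\{a_1=1\}$, and let $\gamma=(\kappa,1)$ with $\kappa>0$. The measures in the proof of Theorem \ref{sharp}(d), with $\nu$ the point mass at $[1,1,\dots]$, show that $\gamma\in Z$. This point mass is the only competitor in the supremum. So the numbers in which the digit $1$ has frequency one and $(a_1\cdots a_n)^{1/n}\to e^\kappa$ form a set of dimension
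\[
\frac{\kappa}{2\kappa+2\log\frac{1+\sqrt5}2}.
\]
This takes every value in $(0,1/2)$, although $s_\phi=\alpha_3(\gamma)=0$ and $s_\infty=1/2$.

\subsection{Power means}

Let $\phi_1=a_1^p$ with $p>0$, and let $\phi_i(a)=o(a^p)$ for $i\ge2$. This allows lower powers, the logarithm and the frequencies. The set $\D_\gamma$ contains every pair with $s\ge0$ and $q_1<0$, and no pair with $q_1>0$. Hence $s_\phi=0$. Condition \eqref{triple} says that $H=0$, $\int\phi_1\dd\mu\le\gamma_1$, and $\int\phi_i\dd\mu=\gamma_i$ for $i\ge2$. Only letters with $a^p\le\log(1/r)$ count towards $N_k(r)$, so $b_\phi=0$. We conclude that
\[
\dim\Lambda_\gamma=\dim_P\Lambda_\gamma=\sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\ \mu\in\M,\ \int a_1^p\dd\mu\le\gamma_1,\ \int\phi_i\dd\mu=\gamma_i\ (i\ge2)\Big\}.
\]
The constraint on the highest power becomes an inequality, while the others remain exact.

\subsection{Different Hausdorff and packing dimensions}

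Take the single potential $\phi=1/a_1$ if $a_1$ is a perfect square, and $\phi=a_1$ otherwise. The fixed points with large square digits show that $0\in Z$. Since $\phi>0$, we have $\alpha_3(0)=0$. The series defining $\D_0$ diverges for $s\le1/4$, because of the squares, and converges for $s>1/4$ and $q<0$. So $s_\phi=1/4$.

For small $r$, the letters counted in $N_k(r)$ are all the squares and at most $\log(1/r)$ others. The gaps between the points $x_{m^2}$ are comparable to $m^{-3}$, so $b_\phi=1/3$. Theorems \ref{sharp}(c) and \ref{pack} give
\[
\dim\Lambda_0=\frac14,\qquad\dim_P\Lambda_0=\frac13 .
\]

\subsection{Backward continued fractions}

The R\'enyi map $T(x)=1/(1-x)\bmod1$ has full branches and a neutral fixed point at the origin. It satisfies (T2), and $\delta_0=1$; see \cite{JT}. Condition (T3) follows from (T2), because $|\log T_a'(x)-\log T_a'(x')|\le2|T_ax-T_ax'|$.

Let $\phi_i$ be the indicator function of $[i]$, and let $\gamma_i\ge0$ with $\sum_i\gamma_i\le1$. Convex combinations of the measures on fixed points show that $\gamma\in Z$. The only measure with $\lambda=0$ is the point mass at the origin, and every $\gamma$-triple has $\mu[i]=\gamma_i$ for all $i$. So the only neutral level is $(1,0,0,\dots)$, where the dimension is $1$. At every other level, since $s_\infty=b_\phi=1/2$,
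\[
\dim\Lambda_\gamma=\dim_P\Lambda_\gamma=\max\Big\{\frac12,\ \sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M,\ \mu[i]=\gamma_i\text{ for all }i\Big\}\Big\}.
\]
This removes both limits from the formula for these sets in \cite{JT}.

\end{document}
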